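\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\h}{\widetilde h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Concentration of Conditional Information]{Optimal Concentration of Conditional Information for Log-Concave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a log-concave random vector, the conditional information contents $-\log f(X_k|X_1,\dots,X_{k-1})$ are shown to have covariance matrix at most the identity, and their joint moment generating function is bounded. The sharp bounds of Fradelizi, Madiman and Wang are the case of the single direction $(1,\dots,1)$. In particular, the conditional varentropy of an $n$-dimensional vector is at most $n$, however many variables one conditions on.
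\end{abstract}

\maketitle

\section{Introduction}

Suppose that a Gaussian vector $X$ with density $f$ on $\R^n$ is revealed one coordinate at a time. Its information content then splits as
\[
-\log f(X)=I_1+\dots+I_n,\qquad I_k=-\log f(X_k|X_1,\dots,X_{k-1}).
\]
Up to an additive constant, $I_k$ is half the square of the $k$th normalized innovation. So the $I_k$ are independent and
\[
\Cov(I_1,\dots,I_n)=\tfrac12\,\mathrm{Id},
\]
whatever the covariance of $X$. The fluctuations of the information in a block of coordinates thus depend on the length of the block, and not on the length of its past.

When $f$ is only log-concave, the $I_k$ are in general dependent, but their total is well understood. Bobkov and Madiman \cite{BM} proved that its variance is $O(n)$, and Nguyen \cite{Ng} and Wang \cite{Wa} obtained the sharp inequality
\begin{equation}\label{eq:old1}
\Var(I_1+\dots+I_n)\le n .
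\end{equation}
Fradelizi, Madiman and Wang \cite{FMW} gave a short proof of \eqref{eq:old1} and showed that
\begin{equation}\label{eq:old2}
\log\E\exp\Big\{\beta\sum_{k=1}^n(I_k-\E I_k)\Big\}\le n\,[-\beta-\log(1-\beta)],\qquad \beta<1,
\end{equation}
with equality for independent exponential coordinates. Bolley, Gentil and Guillin \cite{BGG} added to \eqref{eq:old1} a remainder term depending on the Hessian of $\log f$, and Fradelizi, Li and Madiman \cite{FLM} extended both inequalities to $s$-concave densities.

A conditional information content can be estimated by writing it as the difference of two unconditional ones, as Hsieh and Cevher do in \cite[Corollary 7]{HC}. The resulting bound grows with the number of conditioning variables. For instance, \eqref{eq:old1} gives in this way only $\Var(I_k)\le 4k$. Our first result (Theorem~\ref{thm:cov}) is the matrix inequality
\begin{equation}\label{eq:new}
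\Cov(I_1,\dots,I_n)\preceq \mathrm{Id}.
\end{equation}
It is sharp in every direction, and it reduces to \eqref{eq:old1} in the direction $(1,\dots,1)$. For a jointly log-concave pair $(Y,X)$ in $\R^m\times\R^n$, it gives $\Var(\log f(X|Y))\le n$ for every $m$. Theorem~\ref{thm:mgf} extends \eqref{eq:old2} to all linear combinations of the $I_k$, and Theorem~\ref{thm:lip} treats nonlinear functions.

One would like \eqref{eq:old2} itself to hold for $-\log f(X|Y)$. It does for $\beta\ge0$, but not in general for $\beta<0$, because conditioning can create an exponential lower tail. Theorem~\ref{thm:cond} shows that the worst-case moment generating function is finite precisely for $-1-\frac1n<\beta<1$. It determines this function exactly for $\beta\ge0$, and up to a universal constant factor for $\beta<0$. We do not find its exact value for $\beta<0$; the obvious candidate is disproved in Remark~\ref{rem:false}.

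The closest earlier multivariate result known to us is due to Klartag and Kolesnikov \cite{KK}. They show that the logarithms of the eigenvalues of the derivative of a smooth Brenier map between log-concave measures satisfy a Poincar\'e inequality with constant $4$. The $-I_k$ are the analogous quantities for the Knothe map onto the cube, and Knothe maps are limits of anisotropic Brenier maps \cite{CGS}. Their theorem therefore suggests the Poincar\'e inequality of Theorem~\ref{thm:lip}, and with it \eqref{eq:new} up to a factor of $4$. Our proofs do not pass through this limit and need no regularity theory. They use a standard transport inequality, applied to all the marginals $(X_1,\dots,X_k)$ at once, and a mixed-norm version of the perspective argument of \cite{FMW}.

\section{Optimal covariance bound for log-concave distributions}\label{sec:cov}

We write $x^k=(x_1,\dots,x_k)$, and $|\cdot|$ for the Euclidean norm.

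\begin{defn}
Let $X$ have density $f$ on $\R^n$. Let $f^{(k)}$ be the density of $X^k$, with $f^{(0)}=1$, and put $f_k(x)=f^{(k)}(x^k)/f^{(k-1)}(x^{k-1})$. The \emph{information vector} of $X$ is $I(X)$, where $I=(I_1,\dots,I_n)$ and $I_k=-\log f_k$. We set $h_k=\E I_k(X)$ and $\bar I=I(X)-\E I(X)$.
\end{defn}

\begin{defn}
Let $(Y,X)$ have density $f$ on $\R^m\times\R^n$, let $g$ be the density of $Y$, and put $f(x|y)=f(y,x)/g(y)$. The \emph{conditional information content} is $\h(X|Y)=-\log f(X|Y)$. Its mean is the conditional entropy $h(X|Y)$, and its variance is the \emph{conditional varentropy} $V(X|Y)$. Without conditioning we write $\h(X)$, $h(X)$ and $V(X)$.
\end{defn}

Two classical facts are used throughout. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem \cite{Pr}), and every log-concave density is bounded by $Ae^{-b|x|}$ for some $A,b>0$. In particular, $I(X)$ has moments of all orders when $f$ is log-concave. We denote by $X^*$ a vector of independent standard exponential variables.

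\begin{thm}\label{thm:cov}
If $X$ has a log-concave density on $\R^n$, then
\[
\Var\Big(\sum_{k=1}^n a_kI_k(X)\Big)\le |a|^2\qquad\text{for all }a\in\R^n .
\]
In particular, if $(Y,X)$ has a log-concave density on $\R^m\times\R^n$, then
\[
V(X|Y)\le n .
\]
\end{thm}

\begin{rem}
Since $I(X^*)=X^*$, the vector $X^*$ gives equality for all $a$ simultaneously. So do its images under invertible lower triangular affine maps, which leave $\bar I$ unchanged. Similarly, $V(X|Y)=n$ if $X=AY+X^*$, where $A$ is linear and $X^*$ is independent of $Y$.
\end{rem}

\begin{rem}\label{rem:eta}
Let $\eta(y)$ and $v(y)$ be the entropy and varentropy of $f(\cdot|y)$. The second assertion reads
\[
\E v(Y)+\Var\eta(Y)\le n,
\]
whereas \eqref{eq:old1} bounds the first term alone. When $(Y,X)$ is uniform on a convex body, $g$ is $\frac1n$-concave, and this special case follows from the varentropy bound of \cite{FLM}.
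\end{rem}

The proof rests on a coupling. Put
\[
\theta(u)=e^u-1-u .
\]
Call a probability density $q$ \emph{admissible} if $q=Lf$ with $\log L$ bounded and Borel. For such $q$, let $D=\int q\log L$ be the relative entropy, and define $q^{(k)}$ and $q_k$ as for $f$. The map $I$ always refers to $f$.

\begin{thm}\label{thm:coupling}
Let $f$ be a log-concave density and let $q$ be admissible. There exist $X\sim f$, $X'\sim q$ and integrable random variables $u_k,v_k$ on one probability space such that, with $D_k=\E v_k$,
\begin{gather}
I_k(X')-I_k(X)=u_k+v_k,\label{eq:a}\\
\E\theta(-v_k)=D_k\ge0,\qquad D_1+\dots+D_n=D,\label{eq:b}\\
\sum_{k\le j}\E\theta(u_k)\le\sum_{k\le j}D_k\qquad(1\le j\le n).\label{eq:c}
\end{gather}
\end{thm}

\begin{proof}
After changing $f$ on a null set, $\Omega=\{f>0\}$ is open and convex. The ratios $q^{(k)}/f^{(k)}$ lie between $\inf L$ and $\sup L$. Hence, for $x\in\Omega$, the densities $f_k(x^{k-1},\cdot)$ and $q_k(x^{k-1},\cdot)$ are positive on the same open interval, and are locally bounded away from $0$ and $\infty$ there.

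Let $T:\Omega\to\Omega$ be the Knothe map \cite{Kn} from $f$ to $q$. Its $k$th coordinate depends only on $x^k$, and $T_k(x^{k-1},\cdot)$ is the increasing map carrying $f_k(x^{k-1},\cdot)$ to $q_k((Tx)^{k-1},\cdot)$. This map of one variable is locally bi-Lipschitz, with derivative $f_k(x)/q_k(Tx)$ almost everywhere. Set $X'=TX$ and evaluate at $X$ the functions
\[
u_k(x)=\log\frac{f_k(x)}{q_k(Tx)},\qquad v_k(x)=\log\frac{q_k(Tx)}{f_k(Tx)} .
\]
Then \eqref{eq:a} holds. Since $v_k$ and $L$ are bounded, $u_k$ is integrable. Conditioning on the first $k-1$ coordinates of $X'$ gives $\E e^{-v_k}=1$. Together with $\sum_kv_k=\log L(X')$, this proves \eqref{eq:b}.

The first $j$ coordinates of $T$ form the Knothe map from the log-concave density $f^{(j)}$ to $q^{(j)}$, so it suffices to prove \eqref{eq:c} for $j=n$. For $0<t<1$, the map $S=(1-t)\,\mathrm{id}+tT$ is triangular, and $S_k$ is increasing and locally Lipschitz in $x_k$. Substituting in one variable at a time, starting with $x_n$, we get
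\[
\int_\Omega f(Sx)\prod_k\big(1-t+te^{u_k(x)}\big)\,dx\le1 .
\]
By log-concavity, $f(Sx)\ge f(x)^{1-t}f(Tx)^t=f(x)e^{-t\sum_k(u_k+v_k)}$. Jensen's inequality now gives
\[
\sum_k\E\,\frac{\log(1-t+te^{u_k})-tu_k}{t}\le D .
\]
Each quotient is nonnegative and tends to $\theta(u_k)$ as $t\to0$, so Fatou's lemma applies.
\end{proof}

\begin{rem}
For fixed $j$, inequality \eqref{eq:c} is the known remainder estimate in transport proofs of entropy inequalities. See Talagrand \cite{Ta}, and Cordero-Erausquin \cite{CE} for the Brenier form and its history. What matters here is that, for a triangular map, the $k$th term of the remainder controls $I_k$ through \eqref{eq:a}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Let $\varphi=\varphi(X)$ be bounded and centered, and take $L=1+\eps\varphi$. Then $D=\frac{\eps^2}2\E\varphi^2+O(\eps^3)$. By \eqref{eq:a} and \eqref{eq:b},
\[
\E u_k=\eps\,\E[\varphi\bar I_k]-D_k=\eps\,\E[\varphi\bar I_k]+O(\eps^2).
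\]
By \eqref{eq:c} and convexity, $\sum_k\theta(\E u_k)\le D$. Comparing the terms of order $\eps^2$ yields
\[
\sum_k\big(\E[\varphi\bar I_k]\big)^2\le\E\varphi^2 .
\]
This extends by density to all centered $\varphi\in L^2$. For $\varphi=a\cdot\bar I$ it gives
\[
\E\varphi^2=\sum_ka_k\E[\varphi\bar I_k]\le|a|\,(\E\varphi^2)^{1/2},
\]
which is the first assertion. For the second, note that $\h(X|Y)$ is the sum of the last $n$ entries of the information vector of $(Y,X)$.
\end{proof}

\section{A general bound on exponential moments}\label{sec:gen}

We now use Theorem~\ref{thm:coupling} for densities $q$ far from $f$. Let $H$ be the Legendre transform of $\theta$. Thus
\[
H(u)=(1+u)\log(1+u)-u\quad(u\ge-1),\qquad H(u)=+\infty\quad(u<-1).
\]
As in \cite{FMW}, let $r(u)=u-\log(1+u)$ for $u>-1$. The two functions are related by
\begin{equation}\label{eq:Hr}
(1-\beta)\,H\Big(\frac{\beta}{1-\beta}\Big)=r(-\beta),\qquad\beta<1 .
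\end{equation}
Given $\beta\in\R^n$, call an index $k$ a \emph{record} if $\beta_k=\max_{j\le k}\beta_j$.

\begin{thm}\label{thm:mgf}
Let $X$ have a log-concave density on $\R^n$. For $\beta\in(-\infty,1)^n$, put $a_k=1-\max_{j\le k}\beta_j$. Then
\[
\log\E e^{\beta\cdot\bar I}\le\Lambda(\beta):=\sum_{k=1}^na_kH(\beta_k/a_k).
\]
If every $k$ with $\beta_k\ne0$ is a record, for instance if $\beta_1\le\dots\le\beta_n$, then $\Lambda(\beta)=\sum_kr(-\beta_k)$ and equality holds for $X^*$.
\end{thm}

The case $\beta_1=\dots=\beta_n$ is \eqref{eq:old2}, in its full range. We need the following form of the Gibbs variational principle.

\begin{lem}\label{lem:gibbs}
Suppose that $\varphi(X)$ is integrable and that $\int\varphi q-D\le K$ for all admissible $q$. Then $\log\E e^{\varphi(X)}\le K$.
\end{lem}

\begin{proof}
Let $\varphi_N$ be $\varphi$ truncated to $[-N,N]$, let $z_N=\E e^{\varphi_N(X)}$, and take $L=e^{\varphi_N}/z_N$. Then
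\[
K\ge\log z_N+\int(\varphi-\varphi_N)q\ge\log z_N-\frac{e^{-N}}{z_N}\E|\varphi(X)| .
\]
Since $z_N\to\E e^{\varphi(X)}\in(0,\infty]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
Fix an admissible $q$. We have $D_k\ge0$ and $1-\beta_k\ge a_k$, and the sequence $(a_k)$ is positive and nonincreasing. Summation by parts in \eqref{eq:c}, followed by Jensen's inequality, therefore gives
\[
\sum_k(1-\beta_k)D_k\ge\sum_ka_kD_k\ge\sum_ka_k\theta(\E u_k).
\]
Hence, by \eqref{eq:a},
\begin{align*}
\beta\cdot\E[I(X')-I(X)]-D&=\sum_k\big[\beta_k\E u_k-(1-\beta_k)D_k\big]\\
&\le\sum_k\big[\beta_k\E u_k-a_k\theta(\E u_k)\big]\le\Lambda(\beta).
\end{align*}
Lemma~\ref{lem:gibbs} gives the inequality. The last assertion follows from \eqref{eq:Hr} and $I(X^*)=X^*$.
\end{proof}

\begin{rem}\label{rem:cube}
The indices that are not records are governed by a second example. Let $Y$ have the gamma distribution with shape $n+1$ and scale $1$, and given $Y$ let $X$ be uniform on $[0,Y]^n$. The joint density is $e^{-y}/n!$ on a convex cone, so it is log-concave, and $\h(X|Y)=n\log Y$. With $\psi=\Gamma'/\Gamma$,
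\begin{equation}\label{eq:G}
\E e^{\beta[\h(X|Y)-h(X|Y)]}=G_n(\beta):=\frac{\Gamma(n+1+n\beta)}{n!}\,e^{-n\beta\psi(n+1)}
\end{equation}
for $\beta>-1-\frac1n$. The expectation is infinite for all other $\beta$.
\end{rem}

\begin{rem}
The function $\Lambda$ is asymptotically optimal at every $\beta$, in the following sense. Repeat each entry of $\beta$ a number $N\ge n$ of times, so that the bound in dimension $nN$ is $N\Lambda(\beta)$. For each $k$ that is not a record, choose a record $j<k$ with $\beta_j=1-a_k$, and reserve a coordinate $Y$ of block $j$, a different one for each $k$. Let $Y$ and block $k$ be distributed as in Remark~\ref{rem:cube}, with $N$ in place of $n$. Take these groups independent, and fill the remaining coordinates with independent standard exponentials.

With $c=a_k+\beta_k$, the group of $k$ contributes
\[
\log\frac{\Gamma(Nc+1)}{N!\,a_k^{Nc+1}}-(1-a_k)(N+1)-(c-1)N\psi(N+1)
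\]
to the logarithm of the moment generating function. If $c\ge0$, this is $Na_kH(\beta_k/a_k)+O(\log N)$ by Stirling's formula. If $c<0$, the contribution is instead infinite for large $N$. So the total, divided by $N$, tends to $\Lambda(\beta)$.
\end{rem}

The coupling also shows that the information vector has the dimension-free concentration familiar from products of exponential measures.

\begin{thm}\label{thm:lip}
Let $X$ have a log-concave density on $\R^n$, and let $F\in C^1(\R^n)$ satisfy $|\nabla F|\le A$ and $\max_k|\partial_kF|\le B$. Then
\[
\Var F(I(X))\le4\,\E|\nabla F(I(X))|^2,
\]
and the constant $4$ is optimal. Moreover, for $|\lambda|\le1/(2B)$,
\[
\log\E e^{\lambda[F(I(X))-\E F(I(X))]}\le3A^2\lambda^2 .
\]
\end{thm}

\begin{proof}
For real $u,v$ and $w=(u-v)/2$,
\[
\tfrac12[\theta(u)+\theta(-v)]=e^w\cosh\tfrac{u+v}2-1-w\ge\log\cosh\tfrac{u+v}2 .
\]
Put $c(z)=\sum_k\log\cosh(z_k/2)$ and $\delta=I(X')-I(X)$. Theorem~\ref{thm:coupling} then gives the transport inequality
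\begin{equation}\label{eq:T}
\E c(\delta)\le D .
\end{equation}

The Legendre transform of $\log\cosh$ at $s\in[-1,1]$ is $\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}\le s^2\log2$. Thus $sx\le\log\cosh(x/2)+3s^2$ for $|s|\le\frac12$ and all $x$. By the mean value theorem,
\[
\lambda[F(I(X'))-F(I(X))]\le c(\delta)+3A^2\lambda^2 .
\]
The exponential bound follows from \eqref{eq:T} and Lemma~\ref{lem:gibbs}.

For the variance we linearize \eqref{eq:T}, as in \cite{OV}. By truncation and mollification, we may assume that $F$ and its first two derivatives are bounded. Fix $\kappa>8$. Since $c(z)\sim|z|^2/8$ at the origin, and $c$ is bounded away from zero outside any neighborhood of the origin, there is $K$ such that
\[
F(x+z)-F(x)\le|\nabla F(x)|\sqrt{\kappa\,c(z)}+Kc(z)\qquad(x,z\in\R^n).
\]
Take $L=1+\eps\varphi$ with $\varphi=F(I)-\E F(I(X))$. By the Cauchy--Schwarz inequality and \eqref{eq:T},
\[
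\eps\,\E\varphi^2\le\big(\kappa D\,\E|\nabla F(I(X))|^2\big)^{1/2}+KD .
\]
Divide by $\eps$, let $\eps\downarrow0$, and then let $\kappa\downarrow8$. The vector $X^*$ shows optimality, since the exponential law has Poincar\'e constant $4$.
\end{proof}

\section{Mixed norms and negative exponents}\label{sec:neg}

For $\h(X|Y)$, Theorem~\ref{thm:mgf} says nothing below $\beta=-1$, although \eqref{eq:G} stays finite for $\beta>-1-\frac1n$. Here we show that the example of Remark~\ref{rem:cube} is the worst one, up to a constant, on the whole negative range. The letter $C$ denotes universal constants that may change from line to line.

\begin{thm}\label{thm:neg}
If $(Y,X)$ has a log-concave density on $\R^m\times\R^n$ and $-1-\frac1n<\beta\le0$, then
\[
\E e^{\beta[\h(X|Y)-h(X|Y)]}\le C\,G_n(\beta).
\]
\end{thm}

We first extend the log-concavity of $\alpha\mapsto\alpha^n\int f^\alpha$, proved in \cite{FMW}, by giving each coordinate its own exponent. For $\tau\in(0,\infty)^n$ define
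\[
N_n=f,\qquad N_{k-1}=\Big(\int N_k^{1/\tau_k}\,dx_k\Big)^{\tau_k}.
\]
Thus $N_k$ is a function of $(x_1,\dots,x_k,\tau_{k+1},\dots,\tau_n)$, and $N_0$ is a mixed norm of $f$.

\begin{thm}\label{thm:mixed}
If $f$ is a log-concave density on $\R^n$, then each function $N_k\prod_{j>k}\tau_j^{-\tau_j}$ is jointly log-concave in all its variables. Moreover,
\begin{equation}\label{eq:mixed}
0\le\log N_0-\sum_k(\tau_k-1)h_k\le\sum_kH(\tau_k-1),
\end{equation}
with equality on the right for $X^*$.
\end{thm}

\begin{proof}
Recall that the perspective $\alpha U(z/\alpha)$ of a convex function $U$ is jointly convex for $\alpha>0$. If $U(z,x)$ is convex and $x$ is a real variable, then Pr\'ekopa's theorem shows that
\[
W(z,\alpha)=-\log\int e^{-\alpha U(z/\alpha,\,x/\alpha)}\,dx
\]
is convex. Taking a perspective a second time, we find that
\[
\tau W(z/\tau,1/\tau)=-\log\Big[\tau^{-\tau}\Big(\int e^{-U(z,x)/\tau}dx\Big)^\tau\Big]
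\]
is convex in $(z,\tau)$. Apply this successively to $x_n,\dots,x_1$, with $z$ standing for all other variables. The integrals are finite by the exponential decay of $f$, and the first assertion follows.

By Jensen's inequality, $\log N_{k-1}\ge\E[\log N_k+\tau_kI_k\,|\,X^{k-1}]$. Iterating gives the left side of \eqref{eq:mixed}. Hence the concave function
\[
\Phi(\tau)=\log N_0-\sum_k[(\tau_k-1)h_k+H(\tau_k-1)]
\]
vanishes at $\mathbf 1=(1,\dots,1)$ and is at least $-O(|\tau-\mathbf 1|^2)$ nearby. Any supergradient at $\mathbf 1$ is therefore zero, so $\Phi\le0$. For $X^*$ we have $N_0=\prod\tau_k^{\tau_k}$ and $h_k=1$.
\end{proof}

We also use the localization lemma of Lov\'asz and Simonovits \cite{LS}. If $\phi_1,\phi_2$ are continuous integrable functions on $\R^m$ with positive integrals, then there are affine maps $t\mapsto y_t\in\R^m$ and $t\mapsto\ell(t)\ge0$ on $[0,1]$ such that $\int_0^1\ell(t)^{m-1}\phi_i(y_t)\,dt>0$ for $i=1,2$.

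\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Write $Z=\h(X|Y)-h(X|Y)$ and $p=-\beta$. We may assume $m\ge1$, by adjoining an independent coordinate if necessary. Theorem~\ref{thm:mgf}, applied to $(Y,X)$ and the vector $(0,\dots,0,\beta,\dots,\beta)$, gives
\begin{equation}\label{eq:bennett}
\log\E e^{\beta Z}\le nH(\beta),\qquad-1\le\beta\le0 .
\end{equation}
On the other hand,
\begin{equation}\label{eq:Glow}
\log G_n(\beta)\ge nH(\beta)-\tfrac12r(\beta),\qquad-1<\beta\le0 .
\end{equation}
Indeed, both sides and their first derivatives vanish at $0$, and the second derivatives are ordered by the classical inequality $\psi'(x+1)\ge\frac1x-\frac1{2x^2}$ at $x=n(1+\beta)$. Set $\rho_1=e^{-6}$. These two bounds prove the theorem for $p\le1-\rho_1/4$, so from now on
\[
1-\rho_1/4<p<1+1/n .
\]

\emph{Step 1: reduction to $m=1$.} Dilating $X$ does not change $Z$, so assume $h(X|Y)=0$. Let $\eta(y)$ be as in Remark~\ref{rem:eta}, and let $A(y)=\int f(x|y)^{1+p}dx$. By dominated convergence, both are continuous on the interior $\Omega$ of the support of $g$. We have $\int g\eta=0$ and $\int gA=\E e^{-pZ}$.

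Suppose that $\int gA>K>0$, and fix $\eps>0$ with $\int gA>Ke^{p\eps}$. Let $d_j(y)$ be the distance from $y$ to the complement of $\Omega\cap\{|y|<j\}$. The functions $\chi_j=\min\{1,(jd_j-1)_+\}$ are continuous, log-concave and compactly supported in $\Omega$, and they increase to $1$ on $\Omega$. For large $j$, the localization lemma applies to $\chi_jg\,(\eta+\eps)$ and $\chi_jg\,(A-Ke^{p\eps})$. The density on $[0,1]\times\R^n$ proportional to
\[
\ell(t)^{m-1}\chi_j(y_t)f(y_t,x)
\]
is log-concave and has conditional densities $f(\cdot|y_t)$. Its conditional entropy exceeds $-\eps$, and the mean of $A(y_t)$ under it exceeds $Ke^{p\eps}$. So it too has $\E e^{-pZ}>K$. We may therefore assume $m=1$.

\emph{Step 2: reduction to smooth radial densities.} Replace each $f(y,\cdot)$ by its symmetric decreasing rearrangement. This preserves the law of $Z$. It also preserves joint log-concavity, by the Brunn--Minkowski inequality for the sections of the convex set $\{(y,s,x):f(y,x)>e^{-s}\}$ at fixed $(y,s)$.

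Next convolve $f$ with a small isotropic Gaussian. As its variance tends to zero, the joint and marginal densities converge almost everywhere under a common exponential bound. So the entropies converge, and Fatou's lemma applies to $\iint f^{1+p}g^{-p}$.

Thus we may assume that $f(y,x)=F(y,\rho)$, where $\rho^n$ is the volume of the ball of radius $|x|$, and $F$ is smooth, positive, log-concave and nonincreasing in $\rho$. By dilations we arrange that $h(Y)=h(X|Y)=0$. Put
\[
\pi(y,\tau)=e^{-nH(\tau-1)}\|f(y,\cdot)\|_{1/\tau},\qquad\phi(y,\rho)=e^{n(\rho-1)}F(y,\rho).
\]
Both functions are jointly log-concave, the first by Theorem~\ref{thm:mixed}, and $\pi(y,1)=g(y)$. Inequality \eqref{eq:mixed} at $(\sigma,\tau,\dots,\tau)$ says that $\|\pi(\cdot,\tau)\|_{1/\sigma}\le e^{H(\sigma-1)}$. Taking $\sigma=1$ and $\sigma\to0$ gives
\begin{equation}\label{eq:pi}
\int\pi(y,\tau)\,dy\le1,\qquad\pi\le e .
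\end{equation}
Monotonicity in $\rho$ gives $\rho^{n\tau}F(y,\rho)\le\|f(y,\cdot)\|_{1/\tau}$. For $\tau=1$ and $\tau=\rho$, this reads
\begin{equation}\label{eq:F}
F(y,\rho)\le\rho^{-n}g(y),\qquad\phi(y,\rho)\le\pi(y,\rho).
\end{equation}

\emph{Step 3: two estimates from a typical fiber.} By Theorem~\ref{thm:cov}, $\E(\log g(Y))^2\le1$ and $\E Z^2\le n$. By Markov's inequality we may translate $Y$ so that
\[
g(0)\ge e^{-2},\qquad\E[Z^2|Y=0]\le4n .
\]
Then $|\eta(0)|\le2\sqrt n$. Also, the set $\{x:|\log f(x|0)|\le4\sqrt n\}$ has conditional probability at least $3/4$, so its volume exceeds $e^{-5\sqrt n}$. With $\rho_0=e^{-5/\sqrt n}$, it follows that $F(0,\rho_0)\ge e^{-2-4\sqrt n}$. Hence
\begin{equation}\label{eq:anchor}
\phi(0,\rho_0)\ge e^{-11\sqrt n}.
\end{equation}

We claim next that
\begin{equation}\label{eq:loc}
|y|\,\pi(y,\tau)\le C\sqrt n\qquad(y\in\R,\ 0<\tau\le1).
\end{equation}
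We have $g(\pm21)\le g(0)/e$, since otherwise $g\ge e^{-3}$ on an interval of length $21>e^3$. By log-concavity and $g\le e$, we get $g(y)\le e^{2-|y|/21}$ for all $y$. Let $\lambda=1/(2\sqrt n)$ and $s=\lambda(1-\tau)/(1-\lambda)\in[0,1/\sqrt n]$. The left side of \eqref{eq:mixed} for $f(\cdot|0)$, together with $H(s)\le s^2/2$, gives
\[
\pi(0,1+s)\ge g(0)e^{s\eta(0)-nH(s)}\ge e^{-5}.
\]
Since $(\lambda y,1)=\lambda(y,\tau)+(1-\lambda)(0,1+s)$, we obtain $g(\lambda y)\ge e^{-5}\pi(y,\tau)^\lambda$. Therefore $\pi(y,\tau)\le e^{14\sqrt n-|y|/21}$. With $\pi\le e$, this proves \eqref{eq:loc}.

\emph{Step 4: the radial derivative.} Let $0<\rho\le\rho_1$, so that $\rho_0-\rho\ge\rho_1$. The concave function $\log\phi$ lies below its tangent plane at $(y,\rho)$. Evaluate this inequality at $(0,\rho_0)$, and use \eqref{eq:anchor} and $\phi\le e$. The result is
\[
\rho_1\,(-\partial_\rho\phi)_+\le(1+11\sqrt n)\,\phi+|y\,\partial_y\phi| .
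\]
Now $|y\,\partial_y\phi|\le|\partial_y(y\phi)|+\phi$. The function $|y|\phi$ is log-concave on each half-line, so $y\phi$ has total variation at most $4\sup_y|y|\phi$. By \eqref{eq:pi}, \eqref{eq:F} and \eqref{eq:loc},
\begin{equation}\label{eq:J}
\int(-\partial_\rho\phi(y,\rho))_+\,dy\le C\sqrt n\qquad(0<\rho\le\rho_1).
\end{equation}

\emph{Step 5: integration by parts.} We must estimate
\[
\E e^{-pZ}=\int_\R\int_0^\infty n\rho^{n-1}F^{1+p}g^{-p}\,d\rho\,dy .
\]
On $[0,\rho_1]$ we integrate the identity
\[
\partial_\rho(\rho^nF^{1+p})=[1-(1+p)\rho]\,n\rho^{n-1}F^{1+p}+(1+p)\rho^nF^pe^{n(1-\rho)}\partial_\rho\phi,
\]
in which the bracket is at least $\frac12$ and $1+p<3$. In the resulting terms, and on $[\rho_1,\infty)$, we use $F^pg^{-p}\le\rho^{-np}$ and $\int\phi\,dy\le1$. With $w(\rho)=\rho^{n(1-p)}e^{n(1-\rho)}$, estimate \eqref{eq:J} then yields
\[
\E e^{-pZ}\le C\sqrt n\int_0^{\rho_1}w+2w(\rho_1)+\frac n{\rho_1}\int_{\rho_1}^\infty w .
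\]
Since $1-p<\rho_1/4$, we have $(\log w)'\le-n/2$ on $[\rho_1/2,\infty)$. So $n\int_{\rho_1}^\infty w\le2w(\rho_1)$ and $w(\rho_1)\le\frac2{\rho_1}\int_0^\infty w$. Consequently
\[
\E e^{-pZ}\le C\sqrt n\int_0^\infty w=C\,\frac{e^n}{n^{n+1/2}}\,\Gamma(n+1-np)\,n^{np}.
\]
This is at most $CG_n(-p)$, because $n!\le e^{1-n}n^{n+1/2}$ and $\log n\le\psi(n+1)$.
\end{proof}

\section{Conclusion}

Sections~\ref{sec:gen} and~\ref{sec:neg} together describe the exponential moments of conditional information at every real exponent. We state this description and then derive some consequences.

\begin{thm}\label{thm:cond}
Let $M_n(\beta)$ be the supremum of $\E e^{\beta[\h(X|Y)-h(X|Y)]}$ over all $m\ge1$ and all pairs $(Y,X)$ with a log-concave density on $\R^m\times\R^n$.
\begin{enumerate}
\item If $0\le\beta<1$, then $M_n(\beta)=e^{nr(-\beta)}$.
\item If $-1-\frac1n<\beta<0$, then
\[
G_n(\beta)\le M_n(\beta)\le\min\{CG_n(\beta),\,e^{nH(\beta)}\},
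\]
where $G_n$ is given by \eqref{eq:G} and $C$ is universal.
\item For all other $\beta$, $M_n(\beta)=+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bound in (1) is Theorem~\ref{thm:mgf} for the nondecreasing vector $(0,\dots,0,\beta,\dots,\beta)$. The upper bounds in (2) are Theorem~\ref{thm:neg} and \eqref{eq:bennett}. For the lower bounds, take $X=X^*$ independent of $Y$ when $\beta\ge0$, and the pair of Remark~\ref{rem:cube} when $\beta<0$.
\end{proof}

For $-1<\beta<0$ we have $H(\beta)>r(-\beta)$, as one sees by comparing second derivatives. By \eqref{eq:Glow}, the conditional analogue of \eqref{eq:old2} therefore fails at each such $\beta$ once $n$ is large.

\begin{rem}\label{rem:false}
One might guess that one of the two examples is always extremal, so that $M_n(\beta)=\max\{e^{nr(-\beta)},G_n(\beta)\}$. This is false for $n=1$. For small $a$, consider
\[
f(y,x)=(1-a^2)e^{-(1+a)x-(1-a)(y-x)},\qquad0<x<y .
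\]
With $S(t)=\sinh(t)/t$, we have $g(y)=(1-a^2)ye^{-y}S(ay)$ and
\[
\E f(X|Y)^p=(1-a^2)\int_0^\infty y^{1-p}e^{-y}\,\frac{S((1+p)ay)}{S(ay)^p}\,dy .
\]
Also $h(Y,X)=2-\log(1-a^2)$, and $\Cov(Y^2,Y-\log Y)=7$ when $a=0$. Expanding with $S(t)=1+t^2/6+\cdots$ gives $h(X|Y)=\psi(2)-a^2/6+O(a^4)$. Then, for $0<p<2$,
\[
\log\E e^{-p[\h(X|Y)-h(X|Y)]}=\log G_1(-p)+\frac{a^2p^2}6\,(2-4p+p^2)+O(a^4).
\]
At $p=0.58$ the coefficient of $a^2$ is positive. At the same point, the first three terms of the positive series $\log G_1(-p)=\sum_{k\ge2}(\zeta(k)-1)p^k/k$ sum to more than $0.1239$, while $r(p)<0.1226$. So this density beats both examples for small $a\neq0$.
\end{rem}

\begin{cor}\label{cor:tail}
If $(Y,X)$ has a log-concave density on $\R^m\times\R^n$, then for $t>0$,
\begin{align*}
\P\{\h(X|Y)-h(X|Y)\ge nt\}&\le e^{-nr(t)},\\
\P\{\h(X|Y)-h(X|Y)\le-nt\}&\le e^{-n\theta(-t)}\le e^{-nr(t)} .
\end{align*}
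\end{cor}

\begin{proof}
Apply Markov's inequality and Theorem~\ref{thm:cond}, with $\beta=t/(1+t)$ and $\beta=e^{-t}-1$ respectively. The last inequality amounts to $1-e^{-t}\le\log(1+t)$.
\end{proof}

The information density $\imath(X;Y)=\h(X)-\h(X|Y)=\h(Y)-\h(Y|X)$ has the mutual information as its mean. Its fluctuations are controlled by the smaller of the two dimensions.

\begin{cor}
If $(Y,X)$ has a log-concave density on $\R^m\times\R^n$, then $\Var\imath(X;Y)\le4\min\{m,n\}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cov} and the triangle inequality in $L^2$ to each of the two expressions for $\imath$.
\end{proof}

The next statement is a conditional form of the inequality $h(X)\le n-\log\|f\|_\infty$ from \cite{BM2}. Equality holds when $X=X^*$ is independent of $Y$.

\begin{cor}
If $(Y,X)$ has a log-concave density $f$ on $\R^m\times\R^n$, then
\[
h(X|Y)\le n-\log\int_{\R^m}\|f(y,\cdot)\|_\infty\,dy .
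\]
\end{cor}

\begin{proof}
Use \eqref{eq:mixed} at $(1,\dots,1,\tau,\dots,\tau)$, let $\tau\to0$, and apply Fatou's lemma.
\end{proof}

Bobkov and Madiman \cite{BM} derived from their concentration bound a Shannon--McMillan--Breiman theorem for log-concave processes. Control of increments gives its optimal almost sure rate. No stationarity or mixing is assumed.

\begin{cor}
Let $X_1,X_2,\dots$ be real random variables such that every $X^n$ has a log-concave density. Then almost surely
\[
\limsup_{n\to\infty}\frac{|\h(X^n)-h(X^n)|}{\sqrt{2n\log\log n}}\le1,
\]
with equality for independent exponential variables.
\end{cor}

\begin{proof}
Let $S_n=\h(X^n)-h(X^n)$. For $i<j$, the increment $S_j-S_i$ is a centered conditional information content in dimension $j-i$. Since $r(\sqrt{2s}+s)\ge s$, Corollary~\ref{cor:tail} gives
\begin{equation}\label{eq:incr}
\P\big\{|S_j-S_i|\ge\sqrt{2(j-i)x}+x\big\}\le2e^{-x}\qquad(x>0).
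\end{equation}
For $0\le d\le l$, apply this with $x+d$ in place of $x$ to the $2^d$ dyadic subintervals of $[i,i+2^l]$ of length $2^{l-d}$. For $x\ge1$ we find that, with probability at least $1-8e^{-x}$,
\begin{equation}\label{eq:max}
\max_{0\le j\le2^l}|S_{i+j}-S_i|\le C\sqrt{2^lx}+(l+1)(x+l).
\end{equation}

Fix $\eps>0$, and put $n_k=\lceil(1+\eps)^k\rceil$ and $x=(1+\eps)\log k$. Apply \eqref{eq:incr} to $S_{n_k}$. Apply \eqref{eq:max} with $i=n_k$ and the least $l$ such that $2^l\ge n_{k+1}-n_k$, so that $2^l\le3\eps n_k$ for large $k$. By the Borel--Cantelli lemma, the upper limit is at most $\sqrt{1+\eps}\,(1+C\sqrt\eps)$. Now let $\eps\to0$. The equality case is the classical law of the iterated logarithm.
\end{proof}

\end{document}
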